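\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\let\phi=\varphi

\begin{document}
\title{Rees's theorem for divisorial filtrations by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an excellent local domain. Cutkosky proved that two effective
exceptional divisors above $R$, one larger than the other, define the same
filtration of $R$ as soon as their filtrations have the same multiplicity. We
give a proof of this theorem, about a page long, which consists of a count of
monomials. It needs no Okounkov bodies, no intersection theory, no form of
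Izumi's theorem, and no reduction to a normal or analytically irreducible ring.
It also gives an explicit lower bound for the difference of the multiplicities.

The same count yields short proofs of the analogous theorem on a projective
variety, and of the characterization of the Minkowski equality for divisorial
filtrations in dimension two.
\end{abstract}

\maketitle

\section{Introduction}

Rees \cite{R} discovered that multiplicity detects integral dependence: in a
formally equidimensional local ring $R$, two nested $m_R$-primary ideals of equal
multiplicity have the same integral closure. Teissier \cite{T}, Rees and Sharp
\cite{RS} and Katz \cite{Ka} found a companion criterion for equality in the
Minkowski inequality. Chapters 11 and 17 of \cite{HS} give an account of this
theory. Multiplicities were later attached to filtrations, in the work of Ein,
Lazarsfeld and Smith \cite{ELS}, Lazarsfeld and Musta\c{t}\u{a} \cite{LM} and
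Cutkosky \cite{C1}, among others.

\begin{Definition}
Let $R$ be a Noetherian local ring of dimension $d$. By a filtration we mean a
decreasing sequence $\mathcal I=\{I_n\}_{n\in\NN}$ of ideals of finite colength
with $I_0=R$ and $I_mI_n\subset I_{m+n}$. Its multiplicity is
$$
e(\mathcal I)=\lim_{n\rightarrow\infty}\frac{\ell(R/I_n)}{n^d/d!},
$$
provided that the limit exists.
\end{Definition}

On an excellent local domain the limit always exists \cite[Theorem 1.1]{C1}.
Rees's theorem fails for general filtrations, as one sees by comparing
$I_n=m_R^n$ with $J_n=m_R^{n+1}$ for $n\ge 1$ \cite{CSS}. Cutkosky \cite{C2}
showed that it survives for filtrations which come from divisors.

Let $R$ be a Noetherian local domain of dimension $d\ge 1$. An $m_R$-valuation is
a discrete valuation $\nu$ of the quotient field of $R$, with value group $\ZZ$,
whose valuation ring $V_\nu$ dominates $R$ and has a residue field of
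transcendence degree $d-1$ over $R/m_R$.

\begin{Definition}\label{DefDiv}
For a formal sum $D=\sum_{i=1}^ra_i\nu_i$ of $m_R$-valuations with $a_i\in\NN$,
put
$$
I(nD)=\{f\in R\mid \nu_i(f)\ge na_i\mbox{ for all }i\}.
$$
We call $\mathcal I(D)=\{I(nD)\}$ the divisorial filtration of $D$. Formal sums
are ordered by comparing coefficients.
\end{Definition}

If $R$ is excellent, an effective exceptional divisor $D$ on a normalized blowup
$X$ can be read as such a sum, and then
$I(nD)=\Gamma(X,\mathcal O_X(-nD))\cap R$ (Lemma \ref{LemmaDict}). The main
theorem of \cite{C2} is the following.

\begin{Theorem}\label{TheoremMain}(Cutkosky \cite[Theorem 3.5]{C2})
Let $R$ be an excellent local domain and $\phi:X\rightarrow{\rm Spec}(R)$ the
normalized blowup of an $m_R$-primary ideal. Let $D(1)\le D(2)$ be effective
Cartier divisors on $X$ supported in $\phi^{-1}(m_R)$. If
$e(\mathcal I(D(1)))=e(\mathcal I(D(2)))$, then $I(mD(1))=I(mD(2))$ for every
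$m\in\NN$.
\end{Theorem}

The proof in \cite{C2} first transfers the problem to the local rings of the
normalization of $R$. There it builds an Okounkov body for each exceptional
divisor, using Rees's version of Izumi's theorem \cite{R2}. The method is
developed further in \cite{C3}. The closest work to ours, and the shortest
earlier route that we know, is that of Blum, Liu and Qi
\cite[Theorem 1.4]{BLQ}. They prove a Rees theorem for all filtrations of an
analytically irreducible domain. Their argument needs the volume of an
$m_R$-valuation to be positive, which they deduce from Izumi's theorem. That
theorem fails without analytic irreducibility, already at the node of a curve, so
a reduction step is still required to reach Theorem \ref{TheoremMain}. Cutkosky
\cite[Section 7]{C4} has recently adapted their proof to make it independent of
Okounkov bodies and has extended it to all Noetherian local rings, again by way
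of the analytically irreducible case.

Our proof removes both Izumi's theorem and the reduction. In Lemma
\ref{LemmaCount} we show that for each $m_R$-valuation $\nu$ there is a positive
integer $c$ such that
\begin{equation}\label{eqKey}
\ell(A/B)\ge\frac{1}{d!}\left(\frac{\nu(B)-\nu(A)}{c}\right)^d
\end{equation}
for all nonzero ideals $B\subset A$ of $R$. To see this, we multiply an element
of $A$ of least value by the monomials in $d$ suitable elements of $R$, and
count. Theorem \ref{TheoremMain} follows in a few lines in Section
\ref{SecRees}. The only result quoted in its proof is the dimension formula,
which is used to recognize exceptional divisors as $m_R$-valuations.

We claim no novelty for the two ingredients of (\ref{eqKey}) taken separately.
Multiplication by an element of small value is, as we recall it, the device by
which a gap in values is turned into a gap in lengths in \cite[Section 3]{BLQ},
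and earlier in the work of Li and Xu \cite{LX}. The independence of the monomials
is the classical observation behind Abhyankar's inequality \cite{Ab}. Our point
is that together they give the whole theorem, directly on $R$.

The last two sections are not needed for Theorem \ref{TheoremMain}. In Section
\ref{SecProj} we prove its projective analogue \cite[Theorem 4.2]{C2}, of which a
version for $\RR$-divisors is due to Fulger, Koll\'ar and Lehmann \cite{FKL}. In
Section \ref{SecMink} we prove the theorem on the Minkowski equality in dimension
two \cite[Theorem 5.9]{C2}. It is obtained in \cite{C2} from Zariski
decomposition on a resolution, and in \cite{C3}, in all dimensions $d\ge 2$, from
the equality case of the Brunn--Minkowski inequality. We use neither. We do not
treat the anti-positive intersection products of \cite{C2}.

Throughout, $\NN$ and $\ZZ_+$ are the sets of nonnegative and of positive
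integers, $m_R$ is the maximal ideal of $R$, and $\ell$ is length over $R$. For a
nonzero ideal $A$, we write $\nu(A)$ for the least value of $\nu$ on $A$. We
assume that $d\ge 1$, since there are no divisors when $d=0$.

\section{First properties of $m_R$-valuations}\label{SecVal}

We begin with the standard translation from divisors to valuations.

\begin{Lemma}\label{LemmaDict}
Suppose that $R$ is an excellent local domain of dimension $d$ and that
$\phi:X\rightarrow{\rm Spec}(R)$ is birational and of finite type, with $X$
normal. Let $D=\sum a_iE_i$ with $a_i\in\NN$, where the $E_i$ are prime divisors
contained in $\phi^{-1}(m_R)$. Then each $\nu_i={\rm ord}_{E_i}$ is an
$m_R$-valuation, and
$$
\Gamma(X,\mathcal O_X(-nD))\cap R=\{f\in R\mid\nu_i(f)\ge na_i\mbox{ for all }i\}.
$$
\end{Lemma}

\begin{proof}
The ring $V=\mathcal O_{X,E_i}$ is a discrete valuation ring. It dominates $R$
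and is a localization of a finitely generated $R$-subalgebra of the quotient
field of $R$. As $R$ is universally catenary, the dimension formula
\cite[Theorem 15.6]{M} gives $\dim V+{\rm trdeg}_{R/m_R}V/m_V=d$. So $\nu_i$ is
an $m_R$-valuation. The displayed equality holds because $X$ is normal and
elements of $R$ are regular on $X$.
\end{proof}

Now let $R$ be any Noetherian local domain of dimension $d$, with residue field
$k$, and let $\nu$ be an $m_R$-valuation. Choose $t_1,\ldots,t_{d-1}\in V_\nu$
whose residues are algebraically independent over $k$, and put $t_d=1$. Choose a
common denominator $0\ne x\in m_R$, so that $x_i=xt_i\in R$ for $1\le i\le d$.
We fix these choices for each $\nu$ and set $c_\nu=\nu(x)\in\ZZ_+$.

\begin{Lemma}\label{LemmaCount}
Suppose that $B\subset A$ are nonzero ideals of $R$, where $A=R$ is allowed. Then
$$
\ell(A/B)\ge\frac{1}{d!}\left(\frac{\nu(B)-\nu(A)}{c_\nu}\right)^d.
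$$
\end{Lemma}

\begin{proof}
Write $c=c_\nu$ and $a=\nu(A)$, and pick $f\in A$ with $\nu(f)=a$. The ideals
$A_s=\{g\in A\mid\nu(g)\ge s\}$ form a chain
$$
A=A_a\supset A_{a+1}\supset\cdots\supset A_{\nu(B)}\supset B,
$$
and each $A_s/A_{s+1}$ is a $k$-vector space because $\nu(m_R)\ge 1$.

Let $F$ be a form of degree $j$ in $d$ variables over $R$ having a coefficient
outside $m_R$. Then
$$
fF(x_1,\ldots,x_d)=fx^jF(t_1,\ldots,t_{d-1},1).
$$
The last factor is a unit of $V_\nu$, since its residue is a nonzero polynomial
over $k$ in algebraically independent elements. So the product has value exactly
$a+jc$. This says that the $\binom{j+d-1}{d-1}$ products of $f$ with the
monomials of degree $j$ in $x_1,\ldots,x_d$ are linearly independent in
$A_{a+jc}/A_{a+jc+1}$. That quotient occurs in the chain for $0\le j<N$, where
$N=\lceil(\nu(B)-a)/c\rceil$. Hence
$$
\ell(A/B)\ge\sum_{j=0}^{N-1}\binom{j+d-1}{d-1}
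=\frac{N(N+1)\cdots(N+d-1)}{d!}\ge\frac{N^d}{d!}.
$$
\end{proof}

\section{Rees's theorem on a local domain}\label{SecRees}

In this section $R$ is any Noetherian local domain of dimension $d$.

\begin{Theorem}\label{TheoremGap}
Suppose that $D(1)\le D(2)$ are formal sums of $m_R$-valuations as in Definition
\ref{DefDiv}, and that $I(mD(1))\ne I(mD(2))$ for some $m\in\ZZ_+$. Then one of
the valuations $\nu$ occurring in $D(2)$ satisfies
$$
\ell(R/I(nmD(2)))-\ell(R/I(nmD(1)))\ge\frac{n^d}{d!\,c_\nu^d}
$$
for all $n\in\ZZ_+$. In particular, if the two multiplicities exist, then
$$
e(\mathcal I(D(2)))-e(\mathcal I(D(1)))\ge(mc_\nu)^{-d}>0.
$$
\end{Theorem}

\begin{proof}
Since $I(mD(2))\subset I(mD(1))$, there is an $f\in I(mD(1))$ outside
$I(mD(2))$. Thus some valuation $\nu$, with coefficient $b$ in $D(2)$, has
$\nu(f)\le mb-1$. As $f^n\in I(nmD(1))$, we get
$$
\nu(I(nmD(1)))\le nmb-n,\qquad\mbox{while}\qquad\nu(I(nmD(2)))\ge nmb.
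$$
Lemma \ref{LemmaCount}, applied to $I(nmD(2))\subset I(nmD(1))$, gives the first
inequality. For the second, multiply by $d!/(nm)^d$ and let
$n\rightarrow\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
The scheme $X$ is of finite type over $R$ because $R$ is excellent. By Lemma
\ref{LemmaDict}, we may regard $D(1)$ and $D(2)$ as formal sums of
$m_R$-valuations. If $I(mD(1))\ne I(mD(2))$ for some $m$, then $m\ge 1$, and the
multiplicities differ by Theorem \ref{TheoremGap}.
\end{proof}

For a filtration $\mathcal I=\{I_n\}$ the sequence $\nu(I_n)$ is subadditive, so
we may define
$$
\gamma_\nu(\mathcal I)=\lim_{n\rightarrow\infty}\frac{\nu(I_n)}{n}
=\inf_{n\ge 1}\frac{\nu(I_n)}{n}.
$$

\begin{Remark}
If $\mathcal I=\{I_n\}$ and $\mathcal J=\{J_n\}$ are any filtrations with
$J_n\subset I_n$ for all $n$, then Lemma \ref{LemmaCount} gives at once
$$
\liminf_{n\rightarrow\infty}\frac{\ell(I_n/J_n)}{n^d/d!}\ge
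\left(\frac{\gamma_\nu(\mathcal J)-\gamma_\nu(\mathcal I)}{c_\nu}\right)^d.
$$
So equal multiplicities force $\gamma_\nu(\mathcal I)=\gamma_\nu(\mathcal J)$ for
all $m_R$-valuations $\nu$. This recovers the ``only if'' half of
\cite[Theorem 1.4]{BLQ}.
\end{Remark}

\section{Rees's theorem on a projective variety}\label{SecProj}

Let $X$ be a normal projective variety of dimension $d$ over a field $k$. For a
Cartier divisor $D$, we regard $L(D)=\Gamma(X,\mathcal O_X(D))$ as a subspace of
$k(X)$. The volume of $D$ is ${\rm Vol}(D)=\lim_n d!\dim_kL(nD)/n^d$, and $D$ is
big if its volume is positive. We will use the standard bound
$h^0(Z,\mathcal L^n)=O(n^{\dim Z})$ for an invertible sheaf $\mathcal L$ on a
projective $k$-scheme $Z$ \cite[Proposition 1.31]{D}.

\begin{Theorem}\label{TheoremProj}
Suppose that $D_1\le D_2$ are Cartier divisors on $X$, that $D_1$ is big and that
${\rm Vol}(D_1)={\rm Vol}(D_2)$. Then $L(mD_1)=L(mD_2)$ for every $m\in\NN$.
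\end{Theorem}

\begin{proof}
Suppose that $f\in L(mD_2)\setminus L(mD_1)$. Then some prime divisor $E$, with
valuation $\nu$ and with coefficient $a$ in $D_1$, has $\nu(f)\le-ma-1$. Choose
$t_1,\ldots,t_{d-1}\in\mathcal O_{X,E}$ whose residues are algebraically
independent over $k$, and let $t_d$ be a uniformizer of $\mathcal O_{X,E}$.
Expanding in powers of $t_d$, we see that
\begin{equation}\label{eqPoly}
\nu(P(t_1,\ldots,t_d))\le n
\end{equation}
for every nonzero polynomial $P$ over $k$ of degree at most $n$.

Next we find a common denominator. Let $\mathfrak a$ be the nonzero coherent
ideal sheaf of local functions $g$ such that all $gt_i$ are regular, and let $Z$
be its zero scheme. Since $\dim Z<d$ and $D_1$ is big, the restriction map
$L(lD_1)\rightarrow\Gamma(Z,\mathcal O_Z(lD_1))$ has a nonzero element $s$ in its
kernel for some $l\in\ZZ_+$. Then $s,st_1,\ldots,st_d\in L(lD_1)$.

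Fix a positive integer $q>\nu(s)+la+1$ and put $r=qm+l$. For $n\in\ZZ_+$, let
$$
W_n=\{(f^qs)^nP(t_1,\ldots,t_d)\mid\deg P\le n\}\subset L(nrD_2).
$$
By (\ref{eqPoly}), this space has dimension $\binom{n+d}{d}$, and its nonzero
elements have value at most
$$
n(-qma-q+\nu(s)+1)<-nra.
$$
So $W_n\cap L(nrD_1)=0$. Letting $n\rightarrow\infty$ gives
${\rm Vol}(D_2)-{\rm Vol}(D_1)\ge r^{-d}$, a contradiction.
\end{proof}

\section{The Minkowski equality in two-dimensional local domains}\label{SecMink}

In this section $R$ is an excellent local domain of dimension two. We use the
following facts, in which $A$ and $B$ are $m_R$-primary ideals and $e(A)$ is the
Hilbert--Samuel multiplicity.
\begin{enumerate}
\item[1)] There is a number $e(A,B)$ such that
$e(A^pB^q)=p^2e(A)+2pq\,e(A,B)+q^2e(B)$ for all $p,q\in\ZZ_+$
\cite[Section 17.4]{HS}.
\item[2)] Some power of $B$ has a reduction generated by two elements, and an
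ideal has the same multiplicity as its reductions
\cite[Propositions 8.3.8 and 11.2.1]{HS}.
\item[3)] If $Q=(y,z)$ is $m_R$-primary, then
$\lim_n\ell(R/(y^n,z^n))/n^2=e(Q)$ (Lech's formula, \cite[Theorem 14.12]{M}).
\item[4)] If $\mathcal I=\{I_n\}$ is a filtration by $m_R$-primary ideals, then
$e(\mathcal I)=\lim_ne(I_n)/n^2$ \cite[Theorem 6.5]{C1}.
\end{enumerate}
The first three are classical. The fourth is proved in \cite{C1} with Okounkov
bodies. It serves only to pass from ideals to filtrations, and in \cite{C4} it is
taken as the definition of $e(\mathcal I)$.

Rees and Sharp \cite{RS} proved that $e(AB)\le 2e(A)+2e(B)$ by means of the
surjection in the next proof. We add an estimate for its kernel.

\begin{Proposition}\label{PropPar}
Suppose that $A$ and $B$ are $m_R$-primary ideals and $\nu$ is an
$m_R$-valuation. Then
$$
\left(\frac{\nu(A)-\nu(B)}{c_\nu}\right)^2\le 2e(A)+2e(B)-e(AB).
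$$
\end{Proposition}

\begin{proof}
By symmetry we may assume that $\delta=\nu(A)-\nu(B)\ge 0$. Replacing $A,B$ by
$A^s,B^s$ multiplies both sides by $s^2$, so by 2) we may assume that $B$ has a
reduction $Q=(y,z)$. From $B^{u+1}=QB^u$ for large $u$ we get $\nu(Q)=\nu(B)$,
say $\nu(y)=\nu(B)$. Put $Q_n=(y^n,z^n)$ and consider the surjection
$$
(R/A^n)^2\rightarrow Q_n/A^nQ_n,\qquad(g,h)\mapsto gy^n+hz^n.
$$
Its kernel contains the submodule generated by $(z^n,-y^n)$, which is isomorphic
to $R/C_n$ with $C_n=A^n:Q_n$. Since $y^nC_n\subset A^n$, we have
$\nu(C_n)\ge n\delta$, and so $\ell(R/C_n)\ge n^2\delta^2/(2c_\nu^2)$ by Lemma
\ref{LemmaCount}. Therefore
$$
\ell(R/A^nB^n)\le\ell(R/A^nQ_n)\le
\ell(R/Q_n)+2\ell(R/A^n)-\frac{n^2\delta^2}{2c_\nu^2}.
$$
Multiply by $2/n^2$ and let $n\rightarrow\infty$, using 3) and $e(Q)=e(B)$.
\end{proof}

By Lemma \ref{LemmaDict}, the following theorem applies to nonzero effective
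exceptional divisors on a resolution of singularities, which is the setting of
\cite[Theorem 5.9]{C2}.

\begin{Theorem}\label{TheoremMink}
Suppose that $D(j)=\sum_ia_i(j)\nu_i$, for $j=1,2$, are nonzero formal sums of
$m_R$-valuations with $a_i(j)\in\NN$. Let $\mathcal I(j)=\mathcal I(D(j))$ and
$\mathcal I(1)\mathcal I(2)=\{I(nD(1))I(nD(2))\}$. If
$$
e(\mathcal I(1)\mathcal I(2))^{\frac12}
=e(\mathcal I(1))^{\frac12}+e(\mathcal I(2))^{\frac12},
$$
then there are coprime $a,b\in\ZZ_+$ with $I(naD(1))=I(nbD(2))$ for every
$n\in\NN$.
\end{Theorem}

\begin{proof}
Put $\alpha_j=e(\mathcal I(j))^{1/2}$. These numbers are positive, by Theorem
\ref{TheoremGap} applied to $0\le D(j)$. Let $A_n=I(nD(1))$ and $B_n=I(nD(2))$.
For an $m_R$-valuation $\nu$ and $p,q\in\ZZ_+$, Proposition \ref{PropPar} for
$A_n^p$ and $B_n^q$ gives, in view of 1),
$$
c_\nu^{-2}(p\,\nu(A_n)-q\,\nu(B_n))^2\le p^2e(A_n)-2pq\,e(A_n,B_n)+q^2e(B_n).
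$$
Now $2e(A_n,B_n)=e(A_nB_n)-e(A_n)-e(B_n)$, so 4) and the hypothesis show that
$e(A_n,B_n)/n^2\rightarrow\alpha_1\alpha_2$. Dividing by $n^2$ and passing to the
limit, we obtain
$$
c_\nu^{-2}\big(p\,\gamma_\nu(\mathcal I(1))-q\,\gamma_\nu(\mathcal I(2))\big)^2
\le(p\alpha_1-q\alpha_2)^2.
$$
By homogeneity and continuity this holds for all real $p,q>0$. Taking $p=1$ and
$q=\lambda=\alpha_1/\alpha_2$ gives
\begin{equation}\label{eqProp}
\gamma_\nu(\mathcal I(1))=\lambda\,\gamma_\nu(\mathcal I(2))
\quad\mbox{for every $m_R$-valuation $\nu$.}
\end{equation}

To finish we use order functions, much as in \cite{C3}. For $0\ne f\in m_R$, let
$$
w_j(f)=\min\{\nu_i(f)/a_i(j)\mid a_i(j)>0\}.
$$
This is a positive rational number, and $f\in I(nD(j))$ exactly when
$w_j(f)\ge n$. Choose $u\in\ZZ_+$ such that $n=uw_1(f)$ is an integer. Then
$f^u\in I(nD(1))$, so by (\ref{eqProp}),
$$
u\,\nu_i(f)\ge n\,\gamma_{\nu_i}(\mathcal I(1))
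=n\lambda\,\gamma_{\nu_i}(\mathcal I(2))\ge n\lambda\,a_i(2)
$$
for all $i$. Hence $w_2(f)\ge\lambda w_1(f)$. Exchanging the two filtrations
gives the opposite inequality, so $w_2=\lambda w_1$. In particular $\lambda$ is
rational, say $\lambda=b/a$ in lowest terms. Then $w_1(f)\ge na$ if and only if
$w_2(f)\ge nb$, and so $I(naD(1))=I(nbD(2))$.
\end{proof}

\end{document}
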